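\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title{Uniqueness of bounded potentials by Dirichlet-to-Neumann map on small disjoint subboundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the determination of a bounded complex potential in a smooth domain of dimension $n\ge3$ when the Neumann data are measured outside the set carrying the Dirichlet data. First we prove uniqueness for any two $C^2$ subdomains of the boundary, however small, whose closures have a common point. The same theorem covers rough input sets and measurable output sets. Next we prove that in every smooth domain the potential is determined by measurements between three small subboundaries at positive distances from one another. Both problems are reduced to the problem with data on one subboundary, by means of solutions with a pole on the boundary and a Carleman estimate with a singular weight.
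\end{abstract}

\section{Introduction}

Throughout, $\Omega$ is a bounded domain in $\mathbb R^n$, $n\ge3$, whose boundary is at least of class $C^2$, and $\nu$ is the exterior unit normal. Potentials $q\in L^\infty(\Omega)$ are complex-valued, and we suppose that zero is not a Dirichlet eigenvalue of $L=\Delta+q$. We set $\Lambda(q)f=\partial_\nu u|_{\partial\Omega}$, where
$$
Lu=0\quad\mbox{in }\Omega,\qquad u|_{\partial\Omega}=f.
$$
By a {\it subboundary} we mean a nonempty measurable subset of $\partial\Omega$ which has density one at each of its points. Nonempty open sets are subboundaries, and every set of positive measure becomes one after removal of a null set. For an open subboundary $\Gamma_D$ and any subboundary $\Gamma_N$ let
$$
\Lambda(q,\Gamma_D,\Gamma_N)f=\Lambda(q)f|_{\Gamma_N},\qquad f\in C_0^2(\Gamma_D).
$$

{\bf Inverse boundary value problem.} {\it Does $\Lambda(q,\Gamma_D,\Gamma_N)$ determine $q$ when $\Gamma_D$ and $\Gamma_N$ are small and disjoint?}

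\medskip
{\bf Earlier uniqueness results.}\\
{\bf Case $\Gamma_D\cap\Gamma_N\neq\emptyset$:} Uniqueness with data on the whole boundary is due to Sylvester and Uhlmann \cite{SU}; see \cite{NSU} for bounded potentials. Bukhgeim and Uhlmann \cite{BU} and Kenig, Sj\"ostrand and Uhlmann \cite{KSU} treated special overlapping sets which cover $\partial\Omega$. In 2026 the case of an arbitrary open set $\Gamma_D=\Gamma_N$ was solved by OpenAI \cite{O} for smooth metrics and conductivities, and then by C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} for bounded potentials. See also \cite{FK}. We use the following case of Corollary 1.6 of the preprint \cite{CFKU}.

\medskip
{\bf Theorem A.} {\it Let $\partial\Omega\in C^\infty$, $q_1,q_2\in L^\infty(\Omega)$, and let $\Gamma$ be an open subboundary. If $\Lambda(q_1,\Gamma,\Gamma)=\Lambda(q_2,\Gamma,\Gamma)$, then $q_1=q_2$.}

\medskip\noindent
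{\bf Case $\Gamma_D\cap\Gamma_N=\emptyset$:} Theorem A does not apply here. Imanuvilov and Yamamoto \cite[Theorems 4 and 5]{IY} proved uniqueness for $n=3$ with input on $\{\partial_\nu\varphi\ge0\}$ and output on $\{\partial_\nu\varphi\le0\}$, where $\varphi$ is linear, or $\varphi=\ln|x-x^0|$ with $x^0$ outside the convex hull of $\overline\Omega$. Kenig and Salo \cite{KS} obtained related results on manifolds. In both works the two sets are dictated by a limiting Carleman weight $\varphi$, and together they contain all points where $\partial_\nu\varphi\neq0$. For $n=2$, alternating arcs suffice \cite{IUY}. On the other hand, Daud\'e, Kamran and Nicoleau \cite{DKN} showed that uniqueness can fail for disjoint sets. For the wave equation with smooth coefficients, which corresponds to data at all frequencies, Lassas and Oksanen \cite{LO} proved uniqueness from two sets whose closures meet, and from measurements between three sets.

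\medskip
We prove counterparts of the last two results at a single frequency and for bounded potentials. The potential is determined in the following situations.

(i) The sets $\Gamma_D$ and $\Gamma_N$ are $C^2$ subdomains of $\partial\Omega$ whose closures meet. Alternatively, $\Gamma_D$ is any connected open set, $\Gamma_N$ is any subboundary, and their closures have infinitely many common points (Theorem \ref{main}).

(ii) Measurements are made between three subboundaries, two of which are sufficiently close. Their closures may be pairwise disjoint (Theorem \ref{three}).

In both cases the shape of $\Omega$ is arbitrary, and no access is needed outside an arbitrarily small part of $\partial\Omega$. This answers, for disjoint data, the request in \cite[Section 3, Remark 2]{IY} for a large inaccessible part of the boundary.

\medskip
{\bf Outline of the proof of (i).} Let $p$ be a point where the two sets touch.
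\begin{itemize}
\item To each solution for $q_1$ with a pole at $p$ we associate a solution for $q_2$ with a pole of the same order and the same Neumann data on $\Gamma_N$. The set $\Gamma_D$ gives a second correspondence of this kind.
\item A solution with a pole of order $m$ at $p$ and a zero of order $m$ at a nearby point is determined by its leading term at that zero. This forces the two correspondences to coincide. It replaces the comparison of Taylor series, which do not exist for bounded potentials.
\item A Carleman estimate turns the common correspondence into a bounded operator between solutions near $p$. Unique continuation then gives the hypothesis of Theorem A.
\end{itemize}
A transfer of solutions from one equation to the other, constructed differently, is central in \cite{O} and underlies \cite{CFKU}. Our convergence argument is modelled on the classical theorems of Bernstein, Hartogs and Lelong on series of polynomials.

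The paper is arranged as follows.
\begin{itemize}
\item \S2. Carleman estimate and interpolation at a boundary point.
\item \S3. Solutions with a pole on the boundary.
\item \S4. Uniqueness for touching subboundaries.
\item \S5. Uniqueness for separated subboundaries.
\item \S6. Appendix, which is independent of \S\S2--5.
\end{itemize}

{\bf Notations.} For $p\in\partial\Omega$ let $\Omega(p,r)=\Omega\cap B(p,r)$. When $p$ is fixed we write $\Omega_r$ for this set and $\|\cdot\|_r$ for the norm of $L^2(\Omega_r)$. Radii are always so small that $\Omega_r$ and $\Omega\setminus\overline{\Omega_r}$ are connected.

Let $G$ be the inverse of $L$ with zero Dirichlet data. It is symmetric for the bilinear pairing, and bounded from $L^2$ to $H^2$ and from $H^{-1}$ to $H_0^1$. The Poisson operator $P$ and its kernel $K$ satisfy
$$
Pg=\int_{\partial\Omega}K(\cdot,y)g(y)\,d\sigma,\qquad \partial_\nu Gh(y)=\int_\Omega K(x,y)h(x)\,dx.
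$$
We recall that $K$ and $\nabla_xK$ are continuous for $x\neq y$ and that $|K(x,y)|\le C|x-y|^{1-n}$.

By $\cS(p,r)$ we denote the closed subspace of $L^2(\Omega_r)$ formed by the solutions of $Lu=0$ which belong to $H^1(\Omega_{r'})$ for $r'<r$ and vanish on $\partial\Omega\cap B(p,r)$. The space of their germs at $p$ is $\cS(p)$. We freely use the local $W^{2,2n}$ and $C^{1,1/2}$ estimates up to the boundary, which after scaling are uniform in $p$ and $r$.

The order $\ord_pu\ge1$ of a germ is the supremum of the integers $m$ such that $u=O(|x-p|^m)$. Let $\cH_m(p)$ be the space of harmonic polynomials which are homogeneous of degree $m$ in $x-p$ and odd with respect to the tangent plane at $p$. We put $|Q|=\sup_{B(p,1)}|Q(x)|$ and $N_m=\sum_{s=1}^m\dim\cH_s(p)$. If $\ord_pu\ge m$, then $u=Q_{p,m}u+O(|x-p|^{m+1/2})$ with $Q_{p,m}u\in\cH_m(p)$; see Proposition \ref{lead}. For $m=\ord_pu$ we call $Q_{p,m}u$ the {\it leading term}. Finally, $\cF^m$ is the space of linear functionals on $\cS(p)$ which vanish on all germs of order greater than $m$.

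A subscript $j=1,2$ on $G,P,K,\cS,\cF$ indicates the potential $q_j$.

\section{Carleman estimate and interpolation at a boundary point}

The aim of this section is to reproduce a local solution up to order $m$ at a boundary point, using Dirichlet data on a prescribed open set, at a cost exponential in $m$. We take $p=0\in\partial\Omega$.

\begin{proposition}\label{carl}
Let $r_0\le1$, $|\tau|\ge\tau_0:=4+4\|q\|_{L^\infty}$, and $\tau\,(x,\nu)\le0$ on $\partial\Omega\cap B(0,r_0)$. Then
\begin{equation}\label{C}
\||x|^\tau u\|_{L^2(\Omega)}\le\||x|^\tau Lu\|_{L^2(\Omega)}
\end{equation}
for all $u\in H^2\cap H_0^1(\Omega)$ supported in $B(0,r_0)\setminus\{0\}$.
\end{proposition}

{\bf Proof.} Put $x=e^t\omega$ with $|\omega|=1$, $h(t)=\tau t+e^t$ and $w=e^h|x|^{(n-2)/2}u$. Then $e^h|x|^{(n+2)/2}\Delta u=P_+w+P_-w$, where
$$
P_+=\partial_t^2+\Delta_\omega+h'^2-\tfrac{(n-2)^2}4,\qquad P_-=-2h'\partial_t-h''.
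$$
Integration by parts in the product metric of $\mathbb R\times\mathbb S^{n-1}$ gives
$$
2\,\mbox{Re}\,(P_+w,P_-w)=\int\Big(4h''|\partial_tw|^2+(4h'^2h''-h'''')|w|^2\Big)
-2\int_{\partial}h'\frac{(x,\nu)}{|x|}|\partial_\nu w|^2 .
$$
For $t\le0$ the function $h'$ has the sign of $\tau$ and $|h'|\ge|\tau|/2$. Hence the right-hand side is at least $\frac{\tau^2}2\int e^t|w|^2$, and
$$
\frac{\tau^2}2\int_\Omega|x|^{2\tau-1}e^{2|x|}|u|^2dx\le\int_\Omega|x|^{2\tau+2}e^{2|x|}|\Delta u|^2dx.
$$
Since $|x|\le1$, we get $|\tau|\,\||x|^\tau u\|\le4\||x|^\tau\Delta u\|$. Absorbing the potential yields (\ref{C}). $\blacksquare$

\medskip
Either sign of $(x,\nu)$ can be arranged by a Kelvin transform, a device used in \cite{DKSU}. Indeed, the inversion in the sphere with center $\pm\delta\nu(0)$ and radius $\delta$ fixes $0$, and the transformed boundary has principal curvatures $\pm2/\delta+O(1)$ there. For small $\delta$ the new domain is thus strictly convex or strictly concave at $0$, as we wish. Near $0$ the inversion is bi-Lipschitz and the transformed potential is bounded. The next two statements are local, and this transformation changes only their constants.

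In the rest of this section $\kappa$ denotes constants which depend on $r$ and the geometry but not on $q$. The constants $C$ and $m_0$ may also depend on $q$. None of them depends on $m$ or $u$. How small $r$ must be depends only on the geometry.

\begin{corollary}\label{schwarz}
Let $r$ be small, $u\in\cS(p,r)$ and $\ord_pu\ge m\ge m_0$. Then
$$
\|u\|_\rho\le C(\kappa\rho)^{m-2}\|u\|_r,\qquad 0<\rho<r.
$$
In particular, a germ of infinite order is zero.
\end{corollary}

{\bf Proof.} We may assume $(x,\nu)\ge0$ near $0$. Let $\chi\in C_0^\infty(B(0,r))$ equal $1$ on $B(0,r/2)$. Let $\eta_\epsilon(x)=\eta(x/\epsilon)$, where $\eta$ is smooth, vanishes on $B(0,1)$ and equals $1$ outside $B(0,2)$. Apply (\ref{C}) to $\eta_\epsilon\chi u$ with $\tau=2-m$. The function $|x|^\tau[L,\eta_\epsilon]u$ is bounded uniformly in $\epsilon$ and vanishes outside $\Omega_{2\epsilon}$. Letting $\epsilon\to0$, we obtain
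$$
\rho^{2-m}\|u\|_\rho\le C(r/2)^{2-m}\|u\|_r,\qquad \rho\le r/2.
$$
For $\rho>r/2$ the assertion is trivial. $\blacksquare$

\medskip
Together with Proposition \ref{dens} and interior unique continuation, this has the following consequence.

\medskip
{\bf (UC)} {\it Let $u$ solve $Lu=0$ in a connected, relatively open part of $\overline\Omega$ and vanish on its intersection with $\partial\Omega$. If $\partial_\nu u=0$ on a subboundary contained in that part, then $u=0$.}

\begin{corollary}\label{herm}
There is $r_0>0$, independent of $q$, with the following property. For $r<r_0$, $m\ge1$ and $u\in\cS(p,r)$ there exists $v\in\cS(p,r_0)$ such that $\ord_p(u-v)>m$ and $\|v\|_{r_0}\le C\kappa^m\|u\|_r$.
\end{corollary}

{\bf Proof.} Now we may assume $(x,\nu)\le0$ in $B(0,r_0)$. Take $\tau=m+n+\tau_0$. Let $\mathcal W$ consist of all $w\in H^2\cap H_0^1(\Omega)$ supported in $B(0,r_0)$. Since $\tau>2$, the cut-off $\eta_\epsilon$ extends (\ref{C}) to $\mathcal W$. With $\chi$ as above, $F=L(\chi u)$ vanishes in $\Omega_{r/2}$, so
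$$
\Big|\int_\Omega Fw\,dx\Big|\le C(2/r)^\tau\|u\|_r\,\||x|^\tau Lw\|_{r_0},\qquad w\in\mathcal W.
$$
The Hahn--Banach theorem gives a function $z$ such that $\int zLw=\int Fw$ on $\mathcal W$ and $\||x|^{-\tau}z\|_{r_0}\le C(2/r)^\tau\|u\|_r$. Then $v=\chi u-z$ satisfies $\int vLw=0$ on $\mathcal W$. By the regularity of very weak solutions of the Dirichlet problem, $v\in\cS(0,r_0)$, and it has the required bound. Near $0$ the solution $u-v=z$ satisfies $\|z\|_\rho=O(\rho^\tau)$. Hence $z=O(|x|^{\tau-n/2})$. $\blacksquare$

\begin{proposition}\label{interp}
Let $E$ be an open subboundary with $p\notin\overline E$, and let $r$ be small. For $m\ge1$ and $u\in\cS(p,r)$ there exists $g\in L^2(E)$ such that
$$
\ord_p(u-Pg)>m,\qquad\|g\|_{L^2(E)}\le C\kappa^m\|u\|_r.
$$
\end{proposition}

{\bf Proof.} Let $4r\le r_0$ and $E\cap B(p,4r)=\emptyset$. We use the classical H\"older stability for the Cauchy problem (cf. \cite{ARRV}, \cite{LR}): if $w\in H^2\cap H_0^1(\Omega)$ and $Lw=0$ outside $\overline{\Omega_r}$, then
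\begin{equation}\label{holder}
\|w\|_{L^2(\Omega_{3r}\setminus\Omega_{2r})}\le C\|\partial_\nu w\|_{L^2(E)}^\theta\|w\|_{H^2(\Omega)}^{1-\theta},
\end{equation}
where $\theta\in(0,1)$ is independent of $q$. In our setting it is obtained by chaining three local estimates in $\Omega\setminus\overline{\Omega_r}$: from $E$ to an interior ball, between interior balls, and from an interior ball to the nearby boundary. Each follows from the Carleman estimate with boundary terms \cite[Proposition 1]{IY} with the weight $e^{\lambda\phi}$, $\phi=\frac12(x-x^*,e)-|x-x^*|$. Near a boundary point $y$ one takes $e=-\nu(y)$ and $x^*=y\mp\epsilon e$. Then $\partial_\nu\phi<0$ near $y$, except, for the upper sign, within distance $4\epsilon$ of $y$.

Next we argue by duality as in R\"uland and Salo \cite{RS}. Let $v\in\cS(p,4r)$ and $h\in L^2(\Omega_r)$, and put $w=Gh$. Take $\chi\in C_0^\infty(B(p,3r))$ equal to $1$ on $B(p,2r)$. Then $\int hv=\int wL(\chi v)$. By (\ref{holder}) and Young's inequality, with $\mu=(1-\theta)/\theta$,
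$$
\Big|\int_{\Omega_r}hv\,dx\Big|\le\|v\|_{4r}\big(C\epsilon^{-\mu}\|\partial_\nu Gh\|_{L^2(E)}+\epsilon\|h\|_r\big),\qquad\epsilon>0.
$$
Since $\partial_\nu G$ is the transpose of $P$, the Hahn--Banach theorem gives $g\in L^2(E)$ with
\begin{equation}\label{runge}
\|v-Pg\|_r\le\epsilon\|v\|_{4r},\qquad\|g\|_{L^2(E)}\le C\epsilon^{-\mu}\|v\|_{4r}.
\end{equation}

Start from $u^{(0)}=u$. Given $u^{(i)}$, choose $v^{(i)}$ by Corollary \ref{herm}. Choose $g^{(i)}$ for $v^{(i)}$ by (\ref{runge}) with $\epsilon=(2C\kappa^m)^{-1}$, where $C,\kappa$ are the constants of that corollary. Put $u^{(i+1)}=v^{(i)}-Pg^{(i)}$. Then $\|u^{(i)}\|_r\le2^{-i}\|u\|_r$, so $g=\sum g^{(i)}$ has norm at most $C\kappa^{(1+\mu)m}\|u\|_r$. Moreover $u-Pg=\sum(u^{(i)}-v^{(i)})$ in $\cS(p,r)$. Each term has order greater than $m$, and by Proposition \ref{lead} this is a closed condition. $\blacksquare$

\section{Solutions with a pole on the boundary}

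Fix $p\in\partial\Omega$. In this section constants may depend on $m$. Let $\ell\in\cF^m$. By Proposition \ref{jets}, for every small $r$ there is $h_r\in L^2(\Omega_r)$ such that
$$
\ell(u)=\int_{\Omega_r}h_ru\,dx\quad\mbox{on }\cS(p,r),\qquad\|h_r\|_r\le Cr^{-m-n/2}.
$$
If $F\in L^2(\Omega)$ vanishes in $\Omega_r$, then $\int F\,Gh_r=\ell(GF)$. Hence the formula $U_\ell=Gh_r$ outside $\overline{\Omega_r}$ defines a function independent of the choices. It solves $LU_\ell=0$, vanishes on $\partial\Omega\setminus\{p\}$, and satisfies
\begin{equation}\label{dual}
\partial_\nu U_\ell(y)=\ell(K(\cdot,y)),\qquad
\ell(Pg)=\int_{\partial\Omega}g\,\partial_\nu U_\ell\,d\sigma,\qquad
\ell(u)=\int_\Omega U_\ell\,L(\chi u)\,dx.
\end{equation}
Here $y\ne p$, $g$ vanishes near $p$, and $\chi$ is a cut-off with small support equal to $1$ near $p$. Thus $\ell\mapsto U_\ell$ is injective, and $\cM^m=\{U_\ell:\ell\in\cF^m\}$ has dimension $N_m$. We put $\cM^0=\{0\}$ and fix a norm $|\cdot|_m$ on $\cM^m/\cM^{m-1}$.

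The Poincar\'e inequality $\|w\|_r\le Cr\|\nabla w\|_{L^2(\Omega)}$ on $H_0^1(\Omega)$ and its dual give $\|Gh_r\|_{4r}\le Cr^2\|h_r\|_r$. Therefore
\begin{equation}\label{up}
|U_\ell(x)|\le C|x-p|^{2-n-m}.
\end{equation}
If $\ell\notin\cF^{m-1}$, choose $u$ of order $m$ with $\ell(u)\ne0$. In (\ref{dual}) take a cut-off at scale $r$, so that $L(\chi u)=O(r^{m-2})$. We find
\begin{equation}\label{low}
\sup_{\Omega_{2r}\setminus\Omega_r}|U_\ell|\ge cr^{2-n-m}\quad\mbox{for small }r,\qquad c>0.
\end{equation}

\begin{proposition}\label{two}
Let $m\ge1$, $a\in\partial\Omega$, and let $d=|a-p|>0$ be sufficiently small. For $v$ in
$$
\mathcal N^m(a)=\{v\in\cM^m:\ \ord_av\ge m\}
$$
the three quantities
$$
d^{2-n-m}|v|_m,\qquad d^m|Q_{a,m}v|,\qquad\sup_{\Omega(a,d/2)}|v|
$$
are comparable, with constants independent of $a$ and $v$.
\end{proposition}

{\bf Proof.} Let $p=0$, $d_i=|a_i|\to0$ and $0\neq v_i\in\mathcal N^m(a_i)$. It suffices to show that, after normalizing $v_i$ and passing to a subsequence, the three quantities have finite positive limits.

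Choose a basis $V_\alpha$ of $\cM^m$ and integers $s_\alpha$ so that the $V_\alpha$ with $s_\alpha=s$ form a basis of $\cM^s$ modulo $\cM^{s-1}$. By (\ref{up}), along a subsequence the functions $d_i^{n-2+s_\alpha}V_\alpha(d_ix)$ converge locally uniformly away from $0$. The limit is harmonic in a half-space and vanishes on its boundary away from $0$. Its odd extension is bounded by $C|x|^{2-n-s_\alpha}$. By Liouville's theorem it therefore equals
$$
H_\alpha^*(x):=|x|^{2-n}H_\alpha(x/|x|^2),\qquad H_\alpha\in\cH_{s_\alpha}(0).
$$
Applying (\ref{low}) to combinations of the $V_\alpha$ with equal $s_\alpha$, we see that the $H_\alpha$ are linearly independent.

Normalize $v_i=\sum c_{i\alpha}d_i^{n-2+s_\alpha}V_\alpha$ by $\sum|c_{i\alpha}|=1$. We may assume $c_{i\alpha}\to c_\alpha$ and $a_i/d_i\to e$, $|e|=1$. Then $v_i(d_ix)\to H^*(x)$, where $H=\sum c_\alpha H_\alpha$ is a nonzero polynomial of degree at most $m$.

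Apply Proposition \ref{lead} at $a_i$ with radius $d_i/2$. A subsequence of $(Q_{a_i,m}v_i)(d_ix)$ converges to a polynomial $Q$, homogeneous of degree $m$ in $x-e$, and $H^*=Q+O(|x-e|^{m+1/2})$. The inversion fixes $e$, so $H$ vanishes at $e$ to order at least $m$. Hence its degree and its order at $e$ both equal $m$. Thus $c_\alpha\ne0$ for some $\alpha$ with $s_\alpha=m$, and $Q\neq0$. All three limits are positive. $\blacksquare$

\medskip
By this proposition $\mathcal N^m(a)\cap\cM^{m-1}=\{0\}$. Also $\dim\mathcal N^m(a)\ge N_m-N_{m-1}$, because $\ord_av\ge m$ amounts to $N_{m-1}$ linear conditions. Consequently, for small $d$,
$$
\cM^m=\mathcal N^1(a)\oplus\dots\oplus\mathcal N^m(a).
$$
For $v=\sum v_s$ with $v_s\in\mathcal N^s(a)$ we define the polynomial $\pi_av=\sum Q_{a,s}v_s$. Let $R>0$ be fixed. The set $\Omega(a,Rd^2)$ contains a ball of radius $Rd^2/4$. The equivalence of norms on polynomials of degree at most $m$ and Propositions \ref{two} and \ref{lead} give, for small $d$,
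\begin{equation}\label{size}
\sup_{\Omega(a,Rd^2)}|\pi_av|\asymp\sum_sd^{2s}|Q_{a,s}v_s|\asymp d^{2-n}\sum_s|v_s|_s,
\end{equation}
\begin{equation}\label{close}
\sup_{\Omega(a,Rd^2)}|v-\pi_av|\le Cd^{1/2}\sup_{\Omega(a,Rd^2)}|\pi_av|.
\end{equation}
The radius $d^2$ is the one for which poles of all orders enter (\ref{size}) with the same weight.

We now compare the spaces $\cM_1^m$ and $\cM_2^m$ belonging to two potentials.

\begin{proposition}\label{rigid}
Let $a_i,b_i\in\partial\Omega\setminus\{p\}$, $a_i\to p$ and $|a_i-b_i|=O(|a_i-p|^2)$. Let $\Theta,\Theta'$ be linear maps on $\bigcup_m\cM_1^m$ which send $\cM_1^m$ into $\cM_2^m$ for each $m$. Suppose that $\Theta$ preserves leading terms at every $a_i$, and $\Theta'$ at every $b_i$. Then $\Theta=\Theta'$.
\end{proposition}

{\bf Proof.} Assume inductively that $\Theta=\Theta'$ on $\cM_1^{m-1}$. Fix $v\in\cM_1^m$ and put $w=\Theta v-\Theta'v$. For large $i$ write $a=a_i$, $b=b_i$, $d=|a-p|$, and let $\|\cdot\|$ be the supremum norm on $\Omega(a,d^2)$. This set lies in $\Omega(b,R|b-p|^2)$ for a fixed $R$, and $|b-p|\asymp d$. The supremum norms on these two sets are uniformly equivalent for polynomials of degree at most $m$. Hence (\ref{close}) gives
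\begin{equation}\label{close2}
\|u-\pi_cu\|\le Cd^{1/2}\|\pi_cu\|,\qquad c\in\{a,b\},\quad u\in\cM_j^m,\quad j=1,2.
\end{equation}

The map $\Theta$ sends $\mathcal N_1^s(a)$ into $\mathcal N_2^s(a)$ and preserves $Q_{a,s}$. So $\pi_a\Theta=\pi_a$, and likewise $\pi_b\Theta'=\pi_b$. Let $v_m$ be the component of $v$ in $\mathcal N_1^m(a)$. Since $v-v_m\in\cM_1^{m-1}$, we have $w=\Theta v_m-\Theta'v_m$ and $|v_m|_m=|v|_m$. By (\ref{close2}) and (\ref{size}),
$$
\|w\|\le\|\Theta v_m-v_m\|+\|\Theta'v_m-v_m\|\le Cd^{1/2}\|v_m\|\le Cd^{1/2}d^{2-n}|v|_m.
$$
If $w\neq0$, then $w\in\cM_2^s\setminus\cM_2^{s-1}$ for some $s$, and the same two formulae give $\|w\|\ge cd^{2-n}|w|_s$. As $w$ does not depend on $i$, this is impossible for large $i$. $\blacksquare$

\section{Uniqueness by Dirichlet-to-Neumann map on touching subboundaries}

In this section $\Gamma_D$ is an open subboundary, $\Gamma_N$ is any subboundary, and $Z=\overline{\Gamma_D}\cup\overline{\Gamma_N}$. The potentials $q_1,q_2\in L^\infty(\Omega)$ in the next three statements are assumed to satisfy
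\begin{equation}\label{data}
\Lambda(q_1,\Gamma_D,\Gamma_N)=\Lambda(q_2,\Gamma_D,\Gamma_N).
\end{equation}

{\bf Definition.} {\it We call $p\in\partial\Omega$ a contact point if there are $a_i\in\overline{\Gamma_N}\setminus\{p\}$ and $b_i\in\overline{\Gamma_D}$ such that $a_i\to p$ and $|a_i-b_i|=O(|a_i-p|^2)$.}

\medskip
Every accumulation point of $\overline{\Gamma_D}\cap\overline{\Gamma_N}$ is a contact point, and so is the common point of two tangent discs.

\begin{theorem}\label{main}
Let $\partial\Omega\in C^\infty$. If some connected component of $Z$ contains a contact point and has nonempty interior in $\partial\Omega$, then $q_1=q_2$. In particular, $q_1=q_2$ in each of the following cases:

{\rm (a)} $\Gamma_D$ and $\Gamma_N$ are $C^2$ subdomains of $\partial\Omega$ and $\overline{\Gamma_D}\cap\overline{\Gamma_N}\neq\emptyset$;

{\rm (b)} $\Gamma_D$ is connected and $\overline{\Gamma_D}\cap\overline{\Gamma_N}$ is infinite;

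{\rm (c)} some connected open set $W\subset\partial\Omega$ is contained in $Z$ and meets both $\Gamma_D$ and $\Gamma_N$.
\end{theorem}

We derive it from the following theorem. Neither this theorem nor its corollary uses Theorem A.

\begin{theorem}\label{red}
Let $\partial\Omega\in C^2$, and let $Z_0$ be a connected component of $Z$ containing a contact point. Then $\Lambda(q_1)f=\Lambda(q_2)f$ almost everywhere on $Z_0$ for every $f\in C_0^2(\mbox{\rm Int}\,Z)$.
\end{theorem}

\begin{corollary}\label{cover}
Let $\partial\Omega\in C^2$ and $Z=\partial\Omega$, and let every component of $\partial\Omega$ meet both $\Gamma_D$ and $\Gamma_N$. Then $q_1=q_2$.
\end{corollary}

{\bf Remark 1.} {\it For the linear and logarithmic weights of \cite{IY}, the function $\partial_\nu\varphi$ takes both signs on every component of $\partial\Omega$. Take $\Gamma_D=\{\partial_\nu\varphi>0\}$, and let $\Gamma_N$ be the set of density points of its complement. Corollary \ref{cover} then gives Theorems 4 and 5 of \cite{IY} for bounded potentials. (The latter theorem is printed with $q_j\in L^2$, but the Carleman estimate in its proof assumes bounded coefficients.)}

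\medskip
{\bf Remark 2.} {\it The condition that the closures meet cannot be dropped from {\rm (a)}, by the mechanism of \cite{DKN}. In the shell $1/2<|x|<2$, let $\Gamma_D$ and $\Gamma_N$ be the two spheres. For a radial potential $q_1$, the Kelvin transform and the symmetry of $\Lambda(q_1)$ show that $q_2(x)=|x|^{-4}q_1(x/|x|^2)$ satisfies (\ref{data}).}

\medskip
{\bf Remark 3.} {\it Theorem \ref{main} does not settle all pairs whose closures meet. It leaves open an isolated non-tangential touching, such as two corners with a common vertex, and touching only within components of $Z$ without interior. The proof uses the symmetry of $\Lambda(q)$, so it does not cover the convection term of \cite[Theorem 6]{IY}.}

\medskip
Before the proofs we establish three propositions, valid for any $q_1,q_2$. By Green's formula, $\Lambda(q_1)-\Lambda(q_2)$ is the integral operator with the integrable kernel
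$$
k(x,y)=\int_\Omega(q_2-q_1)(z)K_1(z,y)K_2(z,x)\,dz.
$$
For $x\ne y$ this kernel is continuous and symmetric, and
$$
k(x,y)=\partial_\nu\big(K_1(\cdot,y)-K_2(\cdot,y)\big)(x).
$$
Statements about $k$ always refer to $x\neq y$. In particular, (\ref{data}) means that $k=0$ on $\Gamma_N\times\Gamma_D$.

\begin{proposition}\label{order}
Let $\Gamma,\Gamma'$ be subboundaries, $k=0$ on $\Gamma\times\Gamma'$, and $p\in\overline\Gamma$. Let $X$ be the space of all $g\in L^2(\Gamma')$ which vanish near $p$. Then
$$
\ord_pP_1g=\ord_pP_2g,\qquad g\in X.
$$
Moreover, for each $\ell\in\cF_1^m$ there is a unique $\ell^{\Gamma'}\in\cF_2^m$ such that $\ell^{\Gamma'}(P_2g)=\ell(P_1g)$ on $X$. It satisfies
\begin{equation}\label{match}
\ell^{\Gamma'}(K_2(\cdot,y))=\ell(K_1(\cdot,y)),\qquad y\in\Gamma'\setminus\{p\}.
\end{equation}
\end{proposition}

{\bf Proof.} By (\ref{dual}) and (UC), no nonzero element of $\cF_2^m$ annihilates $P_2X$. Hence $P_2$ maps $X$ onto the quotient of $\cS_2(p)$ by the germs of order greater than $m$. Choose a subspace $Y\subset X$ of dimension $N_m$ on which this map is bijective.

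Let $0\ne g\in X$ and $\ord_pP_2g>m$. Take $a_i\in\Gamma$ with $a_i\to p$. The space $Y\oplus\mathbb Cg$ has dimension $N_m+1$, so it contains a unit vector $g_i$ with $\ord_{a_i}P_2g_i>m$. The normal derivatives of $P_1g_i$ and $P_2g_i$ agree on $\Gamma$ near $p$. By Proposition \ref{dens}, also $\ord_{a_i}P_1g_i>m$. Proposition \ref{lead} gives
$$
|P_jg_i(x)|\le C|x-a_i|^{m+1},\qquad j=1,2,
$$
in a fixed neighborhood of $p$, with $C$ independent of $i$. A limit point $g_*$ of the $g_i$ therefore satisfies $\ord_pP_jg_*>m$ for $j=1,2$. By the choice of $Y$, it is a nonzero multiple of $g$. Thus $\ord_pP_1g>m$. Exchanging the potentials proves the equality of orders.

It follows that $g\mapsto\ell(P_1g)$ factors uniquely through the above quotient, which defines $\ell^{\Gamma'}$. By (\ref{dual}), formula (\ref{match}) holds almost everywhere on $\Gamma'$. By continuity it holds at every point of $\Gamma'\setminus\{p\}$. $\blacksquare$

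\begin{proposition}\label{transfer}
In Proposition \ref{order} let $\Gamma'$ be open. For every small $r$ there are $\rho\in(0,r)$ and a bounded linear operator $T:\cS_2(p,r)\to\cS_1(p,\rho)$ such that
\begin{equation}\label{T}
\partial_\nu Tu=\partial_\nu u\ \mbox{ on }\Gamma\cap B(p,\rho),\qquad
\ell(Tu)=\ell^{\Gamma'}(u)\ \mbox{ for }\ell\in\textstyle\bigcup_m\cF_1^m.
\end{equation}
The admissible range of $r$ and the number $\rho$ do not depend on $\Gamma$, $q_1$ or $q_2$.
\end{proposition}

{\bf Proof.} Fix an open subboundary $E\subset\Gamma'$ with $p\notin\overline E$. For $u\in\cS_2(p,r)$, let $g_m$ be given by Proposition \ref{interp} for $q_2$. The function $P_2(g_{m+1}-g_m)$ has order greater than $m$ at $p$. By Proposition \ref{order}, so has $P_1(g_{m+1}-g_m)$. Corollary \ref{schwarz} yields, for large $m$,
$$
\|P_1(g_{m+1}-g_m)\|_\rho+\|u-P_2g_m\|_\rho\le C(\kappa\rho)^{m-2}\|u\|_r,
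$$
where $\kappa$ depends only on $\Omega,E,p,r$. Choose $\rho<r$ with $\kappa\rho\le1/2$. In $L^2(\Omega_\rho)$ we then have $P_2g_m\to u$, while $P_1g_m$ converges to some $Tu$ with $\|Tu\|_\rho\le C\|u\|_r$. Both relations (\ref{T}) hold for the pair $P_2g_m$, $P_1g_m$ and pass to the limit. By (UC) the first one determines $Tu$, so $T$ is linear. $\blacksquare$

\begin{proposition}\label{cont}
Let $\Gamma,\Gamma'$ be subboundaries, with $\Gamma'$ open and $k=0$ on $\Gamma\times\Gamma'$. Let $x_0\in\overline\Gamma$ and $y\in\partial\Omega\setminus\{x_0\}$. Then every sufficiently small ball $B$ centered at $x_0$ has the following property: if $k(\cdot,y)$ vanishes on a subboundary contained in $\Gamma\cap B$, then it vanishes on $\overline\Gamma\cap B$.
\end{proposition}

{\bf Proof.} Apply Proposition \ref{transfer} at $x_0$ with $r<|x_0-y|$. On $\Gamma\cap B(x_0,\rho)$ the function $k(\cdot,y)$ is the normal derivative of $K_1(\cdot,y)-TK_2(\cdot,y)\in\cS_1(x_0,\rho)$. Now use (UC). $\blacksquare$

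\medskip
{\bf Proof of Theorem \ref{red}.} Let $p\in Z_0$ be a contact point. Moving $a_i$ and $b_i$ by at most $|a_i-p|^2$, we may assume $a_i\in\Gamma_N\setminus\{p\}$ and $b_i\in\Gamma_D\setminus\{p\}$.

{\it First step.} The point $p$ lies in both closures, and $k$ vanishes on $\Gamma_N\times\Gamma_D$ and on $\Gamma_D\times\Gamma_N$. So Proposition \ref{order} defines both $\ell^{\Gamma_D}$ and $\ell^{\Gamma_N}$. Put
$$
\Theta U_\ell=U_{\ell^{\Gamma_N}},\qquad\Theta'U_\ell=U_{\ell^{\Gamma_D}}.
$$
By (\ref{dual}) and (\ref{match}), $\Theta$ preserves normal derivatives on $\Gamma_N\setminus\{p\}$, and $\Theta'$ on $\Gamma_D\setminus\{p\}$. By Proposition \ref{dens} they preserve leading terms at $a_i$ and $b_i$ respectively. Proposition \ref{rigid} gives
\begin{equation}\label{same}
\ell^{\Gamma_D}=\ell^{\Gamma_N}\quad\mbox{for all }\ell.
\end{equation}

{\it Second step.} Let $r$ be small, so that in particular $\Gamma_N\not\subset\overline{B(p,r)}$. Take $\rho$ and $T$ from Proposition \ref{transfer} with $\Gamma=\Gamma_N$ and $\Gamma'=\Gamma_D$. We claim that
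\begin{equation}\label{block}
k=0\quad\mbox{on }\big(Z\cap B(p,\rho)\big)\times\big(Z\setminus\overline{B(p,r)}\big).
\end{equation}
Let $y\in(\Gamma_D\cup\Gamma_N)\setminus\overline{B(p,r)}$. By (\ref{match}), (\ref{T}) and (\ref{same}), every $\ell$ annihilates $TK_2(\cdot,y)-K_1(\cdot,y)$. This solution thus has infinite order at $p$, and it vanishes in $\Omega_\rho$. Hence
\begin{equation}\label{rep}
k(x,y)=\partial_\nu\big(TK_2(\cdot,y)-K_2(\cdot,y)\big)(x),\qquad x\in\partial\Omega\cap B(p,\rho).
\end{equation}
For $x\in\Gamma_N$ this is zero by (\ref{T}).

Let $x\in\Gamma_D\cap B(p,\rho)$. The functional $u\mapsto\partial_\nu(Tu-u)(x)$ is bounded on $\cS_2(p,r)$, so it equals $\int hu$ for some $h\in L^2(\Omega_r)$. Then (\ref{rep}) reads $k(x,y)=\partial_\nu G_2h(y)$. The left-hand side vanishes for $y\in\Gamma_N\setminus\overline{B(p,r)}$. By (UC), $G_2h=0$ outside $\overline{\Omega_r}$. Therefore $k(x,y)=0$ for $y\in\Gamma_D\setminus\overline{B(p,r)}$ as well. Now (\ref{block}) follows by continuity.

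{\it Third step.} Fix $y\in\mbox{Int}\,Z$, $y\neq p$. Let $Y$ be the set of points of $Z\setminus\{y\}$ near which $k(\cdot,y)$ vanishes on $Z$. It is relatively open, and it contains $p$ by (\ref{block}).

It is also relatively closed. Indeed, let $x_0\in Z\setminus\{p,y\}$ be a limit point of $Y$, and take a small $r<|x_0-p|$. By (\ref{block}) and symmetry, Proposition \ref{cont} applies at $x_0$ with
$$
\Gamma=(\Gamma_D\cup\Gamma_N)\setminus\overline{B(p,r)},\qquad\Gamma'=\Gamma_D\cap B(p,\rho).
$$
Since $\overline\Gamma=Z$ near $x_0$, it shows that $x_0\in Y$.

As $n\ge3$, a small punctured disc about $y$ in $\partial\Omega$ is connected, and it lies in $Z$. Hence $Z_0\setminus\{y\}$ is connected, and so it is contained in $Y$. Thus $k=0$ on $Z_0\times\mbox{Int}\,Z$, which proves the theorem. $\blacksquare$

\medskip
{\bf Proof of Theorem \ref{main}.} The first assertion follows from Theorem \ref{red} and Theorem A with $\Gamma=\mbox{Int}\,Z_0$. We check its hypothesis in the three cases. In (a) and (b), every contact point lies in the connected set $\overline{\Gamma_D}$, so it suffices to find one.

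In (b) we take an accumulation point of $\overline{\Gamma_D}\cap\overline{\Gamma_N}$.

In (a) let $p$ be a common point of the closures. We may assume that it is an isolated one. Then $p$ lies on the boundaries of both subdomains. These boundaries are tangent at $p$, since otherwise the subdomains would overlap arbitrarily near $p$. They are $C^2$ manifolds of dimension $n-2\ge1$, so $\mbox{dist}(a,\partial\Gamma_D)=O(|a-p|^2)$ as $a\to p$ along $\partial\Gamma_N$.

In (c) let $\Sigma=W\cap\overline{\Gamma_D}\cap\overline{\Gamma_N}$. The set $W\setminus\Sigma$ is the disjoint union of its intersections with the two closures. If $\Sigma$ had no accumulation point in $W$, both parts would be nonempty and $W\setminus\Sigma$ would be connected, which is impossible. Hence $W$ contains a contact point. $\blacksquare$

\medskip
{\bf Proof of Corollary \ref{cover}.} As in case (c), each component of $\partial\Omega$ contains a contact point. Theorem \ref{red} gives $\Lambda(q_1)=\Lambda(q_2)$. The map on the whole boundary determines a bounded potential \cite{SU}, \cite{NSU}. $\blacksquare$

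\section{Uniqueness by Dirichlet-to-Neumann maps on separated subboundaries}

By Remark 2, two subboundaries at a positive distance need not determine the potential. We show that a third one, used only for output, restores uniqueness.

\begin{theorem}\label{three}
Let $\partial\Omega\in C^\infty$, and let $\Gamma_1,\Gamma_2$ be arbitrary open subboundaries, with $\Gamma_2$ connected. There is $\delta>0$, depending only on $\Omega,\Gamma_1,\Gamma_2$, with the following property. If $\Gamma_3$ is any subboundary with $\mbox{\rm dist}(\Gamma_2,\Gamma_3)<\delta$, and $q_1,q_2\in L^\infty(\Omega)$ satisfy
$$
\Lambda(q_1,\Gamma_i,\Gamma_j)=\Lambda(q_2,\Gamma_i,\Gamma_j),\qquad1\le i<j\le3,
$$
then $q_1=q_2$.
\end{theorem}

{\bf Remark 4.} {\it The number $\delta$ depends neither on the norms of the potentials nor on the size of $\Gamma_3$. Thus every open subset of $\partial\Omega$ contains three discs with pairwise disjoint closures which determine all bounded potentials.}

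\medskip
{\bf Proof.} For each $p\in\overline{\Gamma_2}$ choose a small $r(p)$ with $\Gamma_2\not\subset\overline{B(p,r(p))}$. Let $\rho(p)$ be the radius in Proposition \ref{transfer} for $\Gamma'=\Gamma_1$. The balls $B(p,\rho(p))$ cover a $\delta$-neighborhood of $\overline{\Gamma_2}$, where $\delta$ depends only on $\Omega,\Gamma_1,\Gamma_2$. So $\Gamma_3$ meets one of them, say $B(p,\rho)$, with corresponding radius $r$.

We have $k=0$ on $(\Gamma_2\cup\Gamma_3)\times\Gamma_1$. Let $T$ be the operator of Proposition \ref{transfer} for this pair. For $y\in\Gamma_2\setminus\overline{B(p,r)}$, the function $v=K_1(\cdot,y)-TK_2(\cdot,y)\in\cS_1(p,\rho)$ satisfies
$$
\partial_\nu v=k(\cdot,y)\quad\mbox{on }(\Gamma_2\cup\Gamma_3)\cap B(p,\rho).
$$
The right-hand side vanishes on $\Gamma_3$. By (UC), $v=0$, and hence $k(\cdot,y)=0$ on $\Gamma_2\cap B(p,\rho)$.

Proposition \ref{cont} applies with $\Gamma=\Gamma_2$, $\Gamma'=\Gamma_1$ at every point of the connected set $\Gamma_2\setminus\{y\}$. So $k(\cdot,y)=0$ on this set. By symmetry, for any $x\in\Gamma_2$ the function $k(\cdot,x)$ now vanishes on a nonempty open subset of $\Gamma_2\setminus\{x\}$. A second use of Proposition \ref{cont} gives $k=0$ on $\Gamma_2\times\Gamma_2$. Theorem A completes the proof. $\blacksquare$

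\section{Appendix}

We supply the facts on leading terms used above. The first two propositions are boundary versions of classical results of Bers \cite{B}. We include proofs because we need uniform estimates.

\begin{proposition}\label{lead}
Let $m\ge1$, $p\in\partial\Omega$, and let $r$ be small. Suppose that $u\in\cS(p,r)$, $|u|\le M$ and $u=O(|x-p|^{m-1/2})$. Then there is a unique $Q\in\cH_m(p)$ such that
$$
|Q|\le CMr^{-m},\qquad|u(x)-Q(x)|\le CM\big(|x-p|/r\big)^{m+1/2}\quad\mbox{in }\Omega(p,r).
$$
The constant depends only on $m,\Omega,q$. In particular $|u(x)|\le CM(|x-p|/r)^m$, and $Q=0$ if and only if $\ord_pu>m$.
\end{proposition}

{\bf Proof.} Let $M=1$ and $p=0$. Near $0$ write $\Omega=\{x_n>\psi(x')\}$ with $\psi(0)=0$ and $\nabla\psi(0)=0$. We argue by induction on $m$. We have $|u|\le C(|x|/r)^{m-1/2}$: for $m=1$ by the gradient estimate, and for $m>1$ by the case $m-1$, whose polynomial must vanish.

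Use the coordinates $y=(x',x_n-\psi(x'))$ and extend $u$ oddly in $y_n$. The extension $\tilde u$ is in $W^{2,2n}$ and
$$
|\Delta\tilde u|\le C(|y||\nabla^2\tilde u|+|\nabla\tilde u|+|\tilde u|).
$$
Let $t_i=2^{-i}r/8$ and $B_i=B(0,t_i)$. Subtract from $\tilde u$ the Newton potential of $\Delta\tilde u|_{B_i}$. By the scaled $W^{2,2n}$ estimate we obtain an odd harmonic function $h_i$ with
$$
\sup_{B_i}|\tilde u-h_i|\le Ct_i\sup_{\Omega_{4t_i}}|u|\le C2^{-i(m+1/2)}.
$$
Put $h_{-1}=0$, and let $D_i$ be the Taylor polynomial of degree $m$ of $h_i-h_{i-1}$ at $0$. Its coefficients of degree $s$ are $O(r^{-s}2^{-i(m+1/2-s)})$, so $Q=\sum D_i$ converges. For $t_I/4\le|y|\le t_I/2$ we write
$$
\tilde u-Q=(\tilde u-h_I)+\sum_{i\le I}(h_i-h_{i-1}-D_i)-\sum_{i>I}D_i.
$$
The terms of the two sums are bounded by $C2^{-i(m+1/2)}2^{(i-I)(m+1)}$ and $C2^{-i(m+1/2)}2^{(i-I)m}$ respectively. Hence $|\tilde u-Q|\le C2^{-I(m+1/2)}$.

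The polynomial $Q$ is odd and harmonic. It is homogeneous of degree $m$ because $u=O(|x|^{m-1/2})$. Returning to $x$ changes it by $O(r^{-m}|x|^{m+1})$. For $|x|$ comparable with $r$ the estimate is trivial. The last assertion follows by applying the result with $m+1$. $\blacksquare$

\begin{proposition}\label{jets}
We have $\dim\cF^m=N_m$. Each $\ell\in\cF^m$ satisfies $|\ell(u)|\le Cr^{-m-n/2}\|u\|_r$ for all small $r$ and $u\in\cS(p,r)$.
\end{proposition}

{\bf Proof.} Proposition \ref{lead} gives $\dim\cF^m\le N_m$. Keep the coordinates of its proof, and let $H\in\bigoplus_{s\le m}\cH_s(0)$ have norm one. The function $v=H(y/r)$ vanishes on $\partial\Omega$ near $0$, and $Lv=O(1/r)$ in $\Omega_r$. For small $r$ the Lax--Milgram theorem gives $w\in H_0^1(\Omega_r)$ with $Lw=-Lv$ and $\|w\|_r\le Cr^{1+n/2}$. This defines a linear map $H\mapsto u_{r,H}=v+w\in\cS(0,r)$.

Suppose that $\ord_0u_{r,H_r}>m$ for some $H_r$ of norm one, along a sequence $r\to0$. Then $|u_{r,H_r}(rx)|\le C|x|^{m+1}$ for $|x|<1/2$. A limit point of the $H_r$ satisfies the same bound, which is impossible for a nonzero polynomial of degree at most $m$. Hence $\dim\cF^m\ge N_m$.

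Thus each $Q_{p,s}$ maps the germs of order at least $s$ onto $\cH_s(p)$. Fix linear right inverses $\sigma_s$, $s\le m$. Their values are defined in a common neighborhood of $p$, where $|\sigma_sQ(x)|\le C|Q||x-p|^s$. Put $u^{(1)}=u$ and $u^{(s+1)}=u^{(s)}-\sigma_sQ_{p,s}u^{(s)}$. Proposition \ref{lead} gives successively
$$
\sup_{\Omega_{r/2}}|u^{(s)}|+r^s|Q_{p,s}u^{(s)}|\le Cr^{-n/2}\|u\|_r.
$$
Since $\ell(u)=\sum_{s\le m}\ell(\sigma_sQ_{p,s}u^{(s)})$, the bound follows. $\blacksquare$

\begin{proposition}\label{dens}
Let $\Gamma$ be a subboundary, $a\in\Gamma$ and $u_j\in\cS_j(a)$. If $\partial_\nu u_1=\partial_\nu u_2$ on $\Gamma$ near $a$, then $u_1$ and $u_2$ have the same order at $a$. If it is finite, they have the same leading term.
\end{proposition}

{\bf Proof.} Suppose that the smaller order $m$ is finite, and put $Q=Q_{a,m}u_1-Q_{a,m}u_2$. As $t\to0$, the functions $t^{-m}(u_1-u_2-Q)(a+tx)$ tend to zero uniformly for $|x|\le1$ and are bounded in $C^{1,1/2}$. So their gradients tend to zero, and
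$$
(\nu(a),\nabla Q(x))=o(|x-a|^{m-1})\quad\mbox{as }x\to a\mbox{ in }\Gamma.
$$
Since $a$ is a density point, $\Gamma$ approaches $a$ from every tangent direction. Hence the harmonic polynomial $Q$ has zero Cauchy data on the tangent plane, and $Q=0$. $\blacksquare$

\end{document}
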